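\documentclass[twoside,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{chngcntr}
\counterwithin{section}{part}
\numberwithin{equation}{part}

\newtheorem{Thm}{Theorem}[part]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{{\vec n}}
\newcommand{\m}{{\vec m}}
\newcommand{\e}{{\vec e}}
\newcommand{\ic}{\mathrm i}
\newcommand{\jo}{\mathcal J}
\newcommand{\ddd}{\stackrel{\rm def}{=}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Jacobi matrices on trees generated by Angelesco systems]{Jacobi matrices on trees generated by Angelesco systems: spectral multiplicity and dense point spectrum}
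\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobi matrix on a rooted tree generated by an arbitrary Angelesco system of $d\geq2$ measures is decomposed into explicit cyclic subspaces, and its spectral multiplicity is computed. If the measures are regular and have homogeneous supports, the essential spectrum is shown to be the union of the convex hulls of the supports. Each gap in a support is then filled by dense point spectrum with exponentially decaying eigenfunctions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

Aptekarev, Denisov, and Yattselev \cite{ADY1} attached to every Angelesco system of $d$ measures a bounded self-adjoint Jacobi matrix on a rooted tree, and they posed the problem of finding its spectrum and spectral type. For two analytic weights, the essential spectrum was found in \cite{ADY2}. The most complete answer known to us is due to Denisov and Yattselev \cite[Part~3]{DY} and also concerns $d=2$. Their main theorem splits the Hilbert space into cyclic subspaces described by multiple orthogonal polynomials (MOPs). It implies that the spectrum, apart from at most one point, lies in the convex hulls of the two supports, and that it fills them if the supports are intervals. For supports with gaps the spectrum was left undetermined, although an example in \cite{DY} shows that a gap can contain an eigenvalue.

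We strengthen these results in three ways. First, we prove the decomposition for every $d\geq2$ (Theorem~\ref{thm:dec}). Second, we compute the spectral multiplicity: it is infinite on the absolutely continuous spectrum, while on the singular continuous spectrum it is finite and given by multinomial coefficients (Theorem~\ref{thm:type}). Neither theorem restricts the measures. Third, we find the spectrum for a large class of measures whose supports have gaps (Theorem~\ref{thm:gaps}). The gaps turn out to be filled completely. For instance, if each measure is the Lebesgue measure on a finite union of intervals, then the spectrum is purely absolutely continuous inside these intervals and dense pure point in the gaps of each support. To our knowledge, the second and third results are new already for $d=2$.

The introduction continues with the facts about Markov functions and MOPs that we take from the literature. Part~\ref{part1} treats general Angelesco systems. Part~\ref{part2} is devoted to the gaps, and its appendix shows that they need not be filled when nothing is assumed about the measures.

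\section*{Markov functions}

The Markov function of a compactly supported real measure $\sigma$ on $\R$ is $\widehat\sigma(z)\ddd\int(z-x)^{-1}d\sigma(x)$. If $\phi,\psi$ are holomorphic around a closed interval, then the Stieltjes inversion formula gives
\begin{equation}\label{inv}
\widehat\sigma_1=\phi\,\widehat\sigma_2+\psi\quad\Longrightarrow\quad d\sigma_1=\phi\,d\sigma_2\ \text{ on that interval}.
\end{equation}
Let $\sigma$ be positive and non-zero. Then $\widehat\sigma(x+\ic0)$ is finite and non-zero almost everywhere, and $\sigma'(x)=-\pi^{-1}\im\widehat\sigma(x+\ic0)$. The singular part of $\sigma$ is carried by the set where $\widehat\sigma(x+\ic y)\to\infty$ as $y\to0^+$, and $\sigma(\{x\})=\lim\ic y\,\widehat\sigma(x+\ic y)$. For probability measures on a fixed compact set and fixed $z$ in the upper half-plane $\C_+$, the numbers $|\widehat\sigma(z)|$ and $\im(1/\widehat\sigma(z))$ stay between two positive constants.

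If $\mathfrak A$ is a bounded self-adjoint operator, the spectral measure $\rho$ of a vector $f$ is defined by $\widehat\rho(z)=\langle(z-\mathfrak A)^{-1}f,f\rangle$. The map $\alpha\mapsto\alpha(\mathfrak A)f$ takes $L^2(\rho)$ unitarily onto the cyclic subspace generated by $f$.

\section*{Multiple orthogonal polynomials}

Throughout, $d\geq2$ and $(\mu_1,\ldots,\mu_d)$ is an \emph{Angelesco system}. This means that each $\mu_j$ is a finite positive measure with infinite compact support $K_j\subset\R$, and that the convex hulls $\Delta_j=[\alpha_j,\beta_j]$ of the supports satisfy $\beta_j<\alpha_{j+1}$. We put $\Delta\ddd\bigcup_j\Delta_j$ and $\mu^\star\ddd\sum_j\mu_j$. We write $\N=\{1,2,\ldots\}$, $\Z_+=\N\cup\{0\}$, $|\n|=n_1+\cdots+n_d$, and $\vec1=\e_1+\cdots+\e_d$, where $\{\e_j\}$ is the standard basis. Constants $c,C>0$ never depend on multi-indices.

Counting sign changes gives the following classical property.

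\smallskip\noindent\textbf{(A)} Let $\varphi_j$ be continuous on $\Delta_j$, with finitely many zeroes and no sign changes. If $A^{(j)}$ are real polynomials with $\deg A^{(j)}<n_j$ and the measure $\sum_jA^{(j)}\varphi_j\,d\mu_j$ annihilates all polynomials of degree less than $|\n|$, then every $A^{(j)}$ is zero.
\smallskip

Hence, for $\n\in\Z_+^d\setminus\{\vec0\}$ there is exactly one measure $Q_\n=\sum_jA_\n^{(j)}d\mu_j$ with $\deg A_\n^{(j)}<n_j$ that annihilates the polynomials of degree less than $|\n|-1$ and satisfies $\int x^{|\n|-1}Q_\n=1$. The $A_\n^{(j)}$ are the type~I MOPs, and $L_\n\ddd\widehat Q_\n$ is the function of the second kind. The type~II MOP $P_\n$ is the monic polynomial of degree $|\n|$ with $\int x^rP_\n\,d\mu_j=0$ for all $j$ and $r<n_j$. It factors as $P_\n=\prod_jP_{\n,j}$, where $P_{\n,j}$ is monic and has $n_j$ simple zeroes, all in $\Delta_j$. Put
\[
w_{\n,j}\ddd|P_\n/P_{\n,j}|,\qquad h_{\n,j}\ddd\int P_{\n,j}^2\,w_{\n,j}\,d\mu_j .
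\]
Then $P_{\n,j}$ is an orthogonal polynomial for $w_{\n,j}d\mu_j$, so it minimizes the last integral among monic polynomials of degree $n_j$. We need four more known facts.

\smallskip\noindent\textbf{(B)} For $\n\in\N^d$ and every $i$,
\begin{equation}\label{rec}
xQ_\n=Q_{\n-\e_i}+b_{\n-\e_i,i}\,Q_\n+\sum_{j=1}^da_{\n,j}\,Q_{\n+\e_j},\qquad a_{\n,j}=\frac{h_{\n,j}}{h_{\n-\e_j,j}},
\end{equation}
see \cite{VA}. The real numbers $a_{\n,j}$ and $|b_{\n,j}|$, $\n\in\N^d$, are bounded by a constant $C_0$ \cite[Theorem~4.1]{ADY1}. The same recurrence holds for $A_\n^{(k)}$ and, since $\int Q_\n=0$, for $L_\n$.

\smallskip\noindent\textbf{(C)} The zeroes of $P_\n$ and $P_{\n+\e_i}$ interlace \cite{HVA}. Therefore,
\begin{equation}\label{wratio}
C^{-1}\leq w_{\n+\e_i,j}/w_{\n,j}\leq C\quad\text{on }\Delta_j .
\end{equation}
For $\n\in\N^d$, the polynomial $A_\n^{(j)}$ has $n_j-1$ simple zeroes in $\Delta_j$ and leading coefficient $(-1)^{n_{j+1}+\cdots+n_d}/h_{\n-\e_j,j}$. Its zeroes interlace with those of $A^{(j)}_{\n+\e_i}$, see \cite{KV} and the references there. Indeed, by (A) for the multi-index $\n+\e_i-2\e_j$, no non-trivial real combination of the two has a double or a non-real zero, unless both are constants.

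\smallskip\noindent\textbf{(D)} Dividing the Christoffel--Darboux formula \cite[Theorem~1.1]{DK} by the difference of its two variables and integrating, one gets
\begin{equation}\label{CD}
P_\n L_\n-\sum_{j=1}^da_{\n,j}\,P_{\n-\e_j}L_{\n+\e_j}=1,\qquad\n\in\N^d.
\end{equation}

\noindent\textbf{(E)} Consider $|\n|$ random points $x_{j,r}$, $r\leq n_j$, with joint law proportional to
\[
\prod_j\prod_{r<s}(x_{j,r}-x_{j,s})^2\ \prod_{i<j}\prod_{r,s}(x_{j,s}-x_{i,r})\ \prod_{j,r}d\mu_j(x_{j,r}).
\]
Then $L_\n(z)$ is the mean value of $\prod_{j,r}(z-x_{j,r})^{-1}$, see \cite[Sections~2.3 and~4.2]{Ku}. In particular, $|L_\n(z)|\leq\dist(z,\Delta)^{-|\n|}$.
\smallskip

The identities in \cite{DK,Ku} are written for weights. Their proofs are algebraic and apply to measures without change.

\part{Jacobi matrices of general Angelesco systems}\label{part1}

In this part we obtain the spectral representation of the Jacobi matrix. It rests on one observation: near $\Delta_k$, the Green's function at the root of any subtree is a M\"obius transform of $\widehat\mu_k$ with holomorphic coefficients and non-vanishing determinant.

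\section{Definitions and basic properties}

\subsection{Jacobi matrices}
Let $\mathcal V$ be the vertex set of the tree with root $O$ in which every vertex $X$ has $d$ children $X_1,\ldots,X_d$. The parent of $X$ is denoted by $X_{(p)}$ and its distance to $O$ by $|X|$. Define $\Pi:\mathcal V\to\N^d$ by $\Pi(O)=\vec1$ and $\Pi(X_i)=\Pi(X)+\e_i$. Fix $\vec\kappa\in\R^d$ with $\sum_i\kappa_i=1$ and set
\[
V_O\ddd\sum_i\kappa_i\,b_{\vec1-\e_i,i},\qquad V_{X_i}\ddd b_{\Pi(X),i},\qquad W_{X_i}\ddd a_{\Pi(X),i}.
\]
The Jacobi matrix $\jo=\jo_{\vec\kappa}$ of \cite{ADY1} is the bounded self-adjoint operator on $\ell^2(\mathcal V)$ given by
\[
(\jo f)_X\ddd V_Xf_X+W_X^{1/2}f_{X_{(p)}}+\sum_{i=1}^dW_{X_i}^{1/2}f_{X_i},
\]
where the middle term is absent for $X=O$.

To treat the root like the other vertices, we introduce an extra index $*$ and put $\Pi(O_{(p)})\ddd*$ and $Q_*\ddd\sum_i\kappa_iQ_{\vec1-\e_i}$. This defines the function $L_*$ and the constants $A_*^{(j)}$. Note that $Q_*\neq0$, since $\int x^{d-2}Q_*=1$. Let $\N^d_*\ddd\N^d\cup\{*\}$.

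\begin{Lem}\label{lem:L}
For $\n\in\N^d$, the function $L_\n$ has no zeroes in $\C\setminus\Delta$. The function $L_*$ vanishes at no more than one point of $\C\setminus\Delta$, and at none if $\vec\kappa=\e_i$.
\end{Lem}
\begin{proof}
Let $q$ be a real polynomial of degree $r$ whose zeroes are simple, lie outside $\Delta$, and are zeroes of $L_\n$. Expansion into partial fractions shows that $Q_\n/q$ annihilates the polynomials of degree less than $|\n|-1+r$. So $r=0$ by (A). This argument also covers $\n=\vec1-\e_i$. In the same way, $Q_*/q$ annihilates the polynomials of degree less than $d-2+r$, and (A) for the multi-index $\vec1$ gives $r\leq1$.
\end{proof}

\subsection{Green's functions}
Let $\mathcal V_{[X]}$ consist of $X$ and its descendants, let $\jo_{[X]}$ be the restriction of $\jo$ to $\mathcal V_{[X]}$, and let $\delta^{(X)}$ be the indicator of $X$. For $Y\in\mathcal V_{[X]}$, let $\gamma_{X,Y}$ be the product of $W_Z^{1/2}$ over the vertices $Z\neq X$ of the path from $X$ to $Y$.

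By \eqref{rec}, the operator $z-\jo_{[X]}$ sends the function $Y\mapsto\gamma_{X,Y}L_{\Pi(Y)}(z)$ to $L_{\Pi(X_{(p)})}(z)\delta^{(X)}$. By (E), this function is square summable for large $|z|$. Analytic continuation now gives a formula from \cite{ADY1,DY}:
\begin{equation}\label{green}
\big\langle(z-\jo_{[X]})^{-1}\delta^{(X)},\delta^{(Y)}\big\rangle=\gamma_{X,Y}\frac{L_{\Pi(Y)}(z)}{L_{\Pi(X_{(p)})}(z)},\qquad z\notin\R .
\end{equation}
Thus, there are probability measures $\rho_O$ and $\rho_{\n,i}$, $\n\in\N^d$, such that
\[
\widehat\rho_O=L_{\vec1}/L_*\qquad\text{and}\qquad\widehat\rho_{\n,i}=L_{\n+\e_i}/L_\n .
\]
If $\Pi(X)=\n$, then $\rho_{\n,i}$ is the spectral measure of $\delta^{(X_i)}$ for $\jo_{[X_i]}$. It is supported in $\Delta$ by Lemma~\ref{lem:L}.

\section{Reference measures}

Fix $k$, and write $A_\n\ddd A_\n^{(k)}$ and $\Omega_k\ddd\C\setminus\bigcup_{j\neq k}\Delta_j$. Then $L_\n=A_\n\widehat\mu_k+B_\n$, where
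\[
B_\n(z)\ddd\int\frac{A_\n(x)-A_\n(z)}{z-x}\,d\mu_k(x)+\sum_{j\neq k}\int\frac{A_\n^{(j)}(x)}{z-x}\,d\mu_j(x)
\]
is holomorphic in $\Omega_k$ and real on $\Omega_k\cap\R$. The same is true of the functions
\[
[\m,\n]\ddd A_\m L_\n-A_\n L_\m=A_\m B_\n-A_\n B_\m,\qquad\m,\n\in\N^d_* .
\]
We put $S_{\n,i}\ddd[\n+\e_i,\n]$ and $S_*\ddd[\vec1,*]$. When these symbols denote functions on all of $\Delta$, the index $k$ is that of the interval containing the argument. Finally, for $\n\in\N^d$ let
\begin{equation}\label{MG}
M_\n\ddd\frac{A_\n}{a_{\n,k}A_{\n+\e_k}},\qquad G_\n\ddd\frac1{1/M_\n-a_{\n,k}\,\widehat\rho_{\n,k}}=\frac{A_\n L_\n}{a_{\n,k}\,S_{\n,k}} .
\end{equation}
By (C), $M_\n$ is the Markov function of a probability measure on $\Delta_k$.

\begin{Lem}\label{lem:S}
Let $\n\in\N^d$. No $S_{\n,i}$ vanishes on $\Omega_k\cap\R$. The function $S_{\n,k}$ has no zeroes in $\Omega_k$ and is positive on $\Delta_k$. The function $G_\n$ is the Markov function of a probability measure on $K_k\cup(\Delta\setminus\Delta_k)$.
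\end{Lem}
\begin{proof}
Suppose that $S_{\n,i}(E)=0$ for some $E\in\Omega_k\cap\R$. Then there is a non-zero real combination $Q$ of $Q_\n$ and $Q_{\n+\e_i}$ whose functions $A$ and $B$ both vanish at $E$. The measure
\[
\widetilde Q\ddd\frac{A(x)}{E-x}\,d\mu_k+\sum_{j\neq k}A^{(j)}(x)\frac{d\mu_j}{E-x},
\]
in which the first fraction is a polynomial, satisfies $\int\widetilde Q=B(E)=0$ and $(E-x)\widetilde Q=Q$. So it annihilates all polynomials of degree less than $|\n|$. By (A) for the multi-index $\n+\e_i-\e_k$, it is zero, which is a contradiction.

The function $1/M_\n-a_{\n,k}\widehat\rho_{\n,k}$ maps $\C_+$ into itself and behaves like $z$ at infinity. Hence, $S_{\n,k}$ has no non-real zeroes and $G_\n$ is the Markov function of a probability measure. By \eqref{inv} and \eqref{MG}, this measure equals $A_\n^2\,d\mu_k/(a_{\n,k}S_{\n,k})$ on $\Omega_k\cap\R$. The remaining claims follow.
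\end{proof}

\begin{Prop}\label{prop:ref}
The functions $S_{\n,i}$ and $S_*$ are positive on $\Delta$. For each $\n\in\N^d$ there is a positive measure $\omega_\n$ on $\Delta$ such that
\begin{equation}\label{ref}
\frac{L_\m(z)}{L_\n(z)}=\int\frac{[\m,\n](x)}{z-x}\,d\omega_\n(x)\qquad\text{for all }\m\in\N^d\text{ with }|\m|>|\n|.
\end{equation}
In particular, $d\rho_{\n,i}=S_{\n,i}\,d\omega_\n$ for every $i$. Each accumulation point of $\supp\mu^\star$ is an accumulation point of $\supp\omega_\n$.
\end{Prop}
\begin{proof}
Define $d\omega_\n\ddd S_{\n,k}^{-1}\,d\rho_{\n,k}$ on $\Delta_k$. The function
\begin{equation}\label{mob}
\widehat\rho_{\n,k}=\frac{A_{\n+\e_k}\widehat\mu_k+B_{\n+\e_k}}{A_\n\widehat\mu_k+B_\n}
\end{equation}
is a M\"obius transform of $\widehat\mu_k$ with determinant $S_{\n,k}\neq0$. So it is meromorphic at a point of $\Delta_k$ exactly when $\widehat\mu_k$ is. This proves the last claim and shows that $\omega_\n(\Delta_k)>0$. Cramer's rule gives
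\[
\frac{L_\m}{L_\n}=\frac{[\m,\n]}{S_{\n,k}}\,\widehat\rho_{\n,k}+\frac{[\n+\e_k,\m]}{S_{\n,k}} .
\]
Hence, the difference of the two sides of \eqref{ref} is holomorphic around each $\Delta_k$. By Lemma~\ref{lem:L} it is entire, and it vanishes at infinity, so it is zero.

Since $S_{\n,i}\,d\omega_\n$ is a positive measure and $S_{\n,i}$ keeps its sign on $\Delta_k$, we get $S_{\n,i}>0$ there. Finally, \eqref{rec} yields $S_*=\sum_ja_{\vec1,j}S_{\vec1,j}>0$.
\end{proof}

We call $\omega_\n$ a \emph{reference measure}, after a similar object constructed in \cite{DY} for $d=2$ by a different method. We also put $\omega_*\ddd\rho_O$.

\section{Cyclic subspaces}

\subsection{Generalized eigenfunctions}
Let $X\in\mathcal V$ and $\n=\Pi(X)$. Put $p_i\ddd a_{\n,i}S_{\n,i}$ and $\bar p_r\ddd p_1+\cdots+p_r$. These are positive continuous functions on $\Delta$. For $1\leq r\leq d-1$, define a function with values in $\R^d$ by
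\[
\eta^{(r)}\ddd\Big(\frac1{\bar p_r}+\frac1{p_{r+1}}\Big)^{-1/2}\Big(\underbrace{\frac1{\bar p_r},\ldots,\frac1{\bar p_r}}_{r},-\frac1{p_{r+1}},0,\ldots,0\Big).
\]
At each $x\in\Delta$, these vectors form an orthonormal basis of the orthogonal complement of $(1,\ldots,1)$ for the inner product $\sum_ip_i(x)\varphi_i\overline{\psi_i}$. Set
\[
\Psi_Y^{(r)}(X;x)\ddd\eta_i^{(r)}(x)\,\gamma_{X,Y}\,[\Pi(Y),\n](x),\qquad Y\in\mathcal V_{[X_i]},\quad1\leq i\leq d,
\]
and $\Psi_Y^{(r)}(X;x)\ddd0$ at all other vertices. Then $\jo\Psi^{(r)}(X;x)=x\Psi^{(r)}(X;x)$ pointwise. At the descendants of $X$ this follows from \eqref{rec} and $[\n,\n]=0$, and at $X$ it is the identity $\sum_ip_i\eta_i^{(r)}=0$.

\subsection{Orthogonal decomposition}
Let $\mathfrak C^{(O)}$ be the cyclic subspace of $\jo$ generated by $\delta^{(O)}$. On it, $\jo$ is equivalent to multiplication by $x$ in $L^2(\omega_*)$.

\begin{Thm}\label{thm:dec}
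Consider any Angelesco system with $d\geq2$ measures. For every $X\in\mathcal V$ and $1\leq r\leq d-1$, the map
\[
\alpha\mapsto\int\alpha(x)\,\Psi^{(r)}(X;x)\,d\omega_{\Pi(X)}(x)
\]
is an isometry of $L^2(\omega_{\Pi(X)})$ onto a cyclic subspace $\mathfrak C^{(X,r)}$ of $\jo$, and it carries multiplication by $x$ to $\jo$. Moreover,
\[
\ell^2(\mathcal V)=\mathfrak C^{(O)}\oplus\bigoplus_{X\in\mathcal V}\bigoplus_{r=1}^{d-1}\mathfrak C^{(X,r)} .
\]
\end{Thm}
\begin{proof}
Let $\mathfrak C_{[X]}$ be the cyclic subspace of $\jo_{[X]}$ generated by $\delta^{(X)}$. Put
\[
\jo'_X\ddd\bigoplus_i\jo_{[X_i]},\qquad\mathfrak H_X\ddd\bigoplus_i\mathfrak C_{[X_i]},\qquad v_X\ddd\sum_iW_{X_i}^{1/2}\delta^{(X_i)} .
\]
Let $\mathfrak K_X\subseteq\mathfrak H_X$ be the cyclic subspace of $\jo'_X$ generated by $v_X$, and let $\mathfrak N_X\ddd\mathfrak H_X\ominus\mathfrak K_X$. For $f\in\mathfrak H_X$ we have
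\[
\jo f=\jo_{[X]}f=\jo'_Xf+\langle f,v_X\rangle\delta^{(X)},\qquad\jo_{[X]}\delta^{(X)}=V_X\delta^{(X)}+v_X .
\]
It follows that $\jo$ coincides with $\jo_X'$ on $\mathfrak N_X$ and leaves it invariant, and that $\mathfrak C_{[X]}=\C\delta^{(X)}\oplus\mathfrak K_X$. Therefore,
\[
\mathfrak C_{[X]}\oplus\mathfrak N_X=\C\delta^{(X)}\oplus\bigoplus_i\mathfrak C_{[X_i]} .
\]
The functions in $\mathfrak N_X$ are supported in $\mathcal V_{[X]}$. So induction on $N$ gives the equality of orthogonal sums
\[
\mathfrak C^{(O)}\oplus\bigoplus_{|X|<N}\mathfrak N_X=\bigoplus_{|Y|<N}\C\delta^{(Y)}\oplus\bigoplus_{|Y|=N}\mathfrak C_{[Y]} .
\]
Letting $N\to\infty$, we obtain $\ell^2(\mathcal V)=\mathfrak C^{(O)}\oplus\bigoplus_X\mathfrak N_X$.

It remains to split $\mathfrak N_X$. Let $\n=\Pi(X)$. Since $a_{\n,i}\,d\rho_{\n,i}=p_i\,d\omega_\n$, the map
\[
(\varphi_1,\ldots,\varphi_d)\mapsto\sum_ia_{\n,i}^{1/2}\,\varphi_i(\jo_{[X_i]})\,\delta^{(X_i)}
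\]
takes $\bigoplus_iL^2(p_i\,d\omega_\n)$ unitarily onto $\mathfrak H_X$ and carries multiplication by $x$ to $\jo_X'$. By \eqref{green} and \eqref{ref}, the value of the image at $Y\in\mathcal V_{[X_i]}$ is $\int\varphi_i\,\gamma_{X,Y}[\Pi(Y),\n]\,d\omega_\n$.

The vector $v_X$ is the image of $(1,\ldots,1)$. Hence, $\mathfrak N_X$ is the image of those $\varphi$ for which $\sum_ip_i\varphi_i=0$ holds $\omega_\n$-almost everywhere. These are exactly the sums $\varphi=\sum_r\alpha_r\eta^{(r)}$ with $\alpha_r\in L^2(\omega_\n)$, and $\|\varphi\|^2=\sum_r\|\alpha_r\|^2$. This finishes the proof.
\end{proof}

\begin{Rem}
For $d=2$ the subspaces $\mathfrak C^{(X,1)}$ are those of \cite{DY}. The splitting at a single vertex resembles the analysis of operators glued at the center of a star graph, cf.\ \cite{SW}.
\end{Rem}

\section{Spectral analysis}

Put $N_*\ddd1$ and, for $\n\in\N^d$,
\[
N_\n\ddd(d-1)\,\#\Pi^{-1}(\n)=(d-1)\frac{(|\n|-d)!}{(n_1-1)!\cdots(n_d-1)!} .
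\]
By Theorem~\ref{thm:dec}, $\jo$ is unitarily equivalent to multiplication by $x$ in
\begin{equation}\label{model}
\bigoplus_{\n\in\N^d_*}L^2\big(\omega_\n;\C^{N_\n}\big).
\end{equation}

\begin{Thm}\label{thm:type}
The following holds for every Angelesco system and every $\vec\kappa$.
\begin{itemize}
\item[(1)] The set $\sigma_{\rm ess}(\jo)$ contains the accumulation points of $\supp\mu^\star$. The set $\sigma(\jo)\setminus\Delta$ is empty or consists of one simple eigenvalue, and it is empty if $\vec\kappa=\e_i$.
\item[(2)] The absolutely continuous part of $\jo$ is equivalent to the orthogonal sum of infinitely many copies of multiplication by $x$ in $L^2(\mu^\star_{\rm ac})$.
\item[(3)] The singular continuous parts $\omega_{\n,\rm sc}$, $\n\in\N^d_*$, are mutually singular. Thus, the spectral multiplicity of $\jo$ equals $N_\n$ at $\omega_{\n,\rm sc}$-almost every point.
\item[(4)] The spectrum of $\jo$ is pure point outside $\supp\mu^\star$. The multiplicity of $E\in\R\setminus\supp\mu^\star$ as an eigenvalue is the sum of $N_\n$ over all $\n\in\N^d_*$ with $L_\n(E)=0$. The eigenspace has an orthonormal basis of functions $f$ for which $\sum_{|Y|\geq N}|f_Y|^2$ decays exponentially in $N$.
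\item[(5)] If $\mu_k$ is absolutely continuous on an open interval $I\subset\Delta_k$ and $1/\mu_k'\in L^\infty_{\rm loc}(I)$, then the spectrum of $\jo$ is purely absolutely continuous on $I$.
\end{itemize}
\end{Thm}
\begin{proof}
Claim (1) follows from \eqref{model}, Lemma~\ref{lem:L}, and Proposition~\ref{prop:ref}. For the other claims fix $k$ and $\n\in\N^d_*$. Put $\n'=\n+\e_k$ if $\n\neq*$ and $\n'=\vec1$ if $\n=*$. Then $F\ddd L_{\n'}/L_\n$ is the Markov function of a measure equivalent to $\omega_\n$. As in \eqref{mob}, it is a M\"obius transform of $\widehat\mu_k$, with determinant $[\n',\n]>0$ on $\Delta_k$.

(2) Almost everywhere on $\Delta_k$ the boundary values satisfy $\im F=[\n',\n]\,|L_\n|^{-2}\im\widehat\mu_k$, and those of $L_\n$ are finite and non-zero. So $\omega_{\n,\rm ac}$ is equivalent to $\mu^\star_{\rm ac}$.

(3) The singular part of $\omega_\n$ on $\Delta_k$ is carried by the points at which $F(x+\ic y)\to\infty$. Inverting the M\"obius transform, we find that at such points
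\begin{equation}\label{AD}
\lim_{y\to0^+}\widehat\mu_k(x+\ic y)=-B_\n(x)/A_\n(x)\in\R\cup\{\infty\}.
\end{equation}
If \eqref{AD} holds for two indices $\m\neq\n$, then $[\m,\n](x)=0$. So it is enough to show that the holomorphic function $[\m,\n]$ is not identically zero, for then only finitely many points of $\Delta_k$ are shared.

Suppose $[\m,\n]\equiv0$, where we may assume $\n\neq*$. Then $A_\m^{(k)}Q_\n=A_\n^{(k)}Q_\m$, that is, $A_\m^{(k)}A_\n^{(j)}=A_\n^{(k)}A_\m^{(j)}$ for all $j$. By (C), the $A_\n^{(j)}$ are pairwise coprime, so $Q_\m=qQ_\n$ for a non-zero polynomial $q$. The $A_\m^{(j)}$ have no common zero, so $q$ is constant. Comparing degrees gives $\m=*$ and $\n=\vec1$, which contradicts $S_*>0$.

(4) Outside $\supp\mu^\star$ the function $F$ is meromorphic. There, $L_\n$ and $L_{\n'}$ have no common zeroes on $\Delta_k$, because $[\n',\n]>0$, and none outside $\Delta$, by Lemma~\ref{lem:L}. So on $\R\setminus\supp\mu^\star$ the measure $\omega_\n$ consists of isolated atoms at the zeroes of $L_\n$. Together with \eqref{model}, this gives the first two assertions.

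The eigenfunction in $\mathfrak C^{(X,r)}$ is a combination of the vectors $\chi_{\{E\}}(\jo_{[X_i]})\delta^{(X_i)}$. For small $c$, the polynomials $(1-c(x-E)^2)^N$ converge to the indicator $\chi_{\{E\}}$ exponentially fast on $\supp\omega_{\Pi(X)}$. Putting such a polynomial in place of $\chi_{\{E\}}$ produces a vector supported within distance $2N$ of $X_i$. This proves the decay. The same argument works in $\mathfrak C^{(O)}$.

(5) For $x\in I$ we have $\limsup_{y\to0^+}\im\widehat\mu_k(x+\ic y)<0$. So \eqref{AD} forces $A_\n(x)=0$, and then $B_\n(x)\neq0$. Since $y\widehat\mu_k(x+\ic y)\to0$, we get $L_\n(x+\ic y)\to B_\n(x)$ and $yF(x+\ic y)\to0$. Thus, $x$ is not an atom of $\omega_\n$, which settles the case $A_\n\not\equiv0$. If $A_\n\equiv0$, which can happen only for $\n=*$, then $L_\n=B_\n$ is holomorphic and zero-free around $\Delta_k$. By \eqref{inv}, $\omega_\n$ is then absolutely continuous with respect to $\mu_k$ on $\Delta_k$.
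\end{proof}

\begin{Rem}
The proof of (3) adapts the Aronszajn--Donoghue argument for rank one perturbations \cite{Don}. Claim (5) was obtained in \cite{DY} for $d=2$ and $\vec\kappa=\e_i$, assuming that both measures are absolutely continuous with $1/\mu_k'\in L^\infty(\Delta_k)$.
\end{Rem}

\part{Spectrum in the gaps of the supports}\label{part2}

By Theorem~\ref{thm:type}(4), the spectrum in a gap of $K_k$ is the closure of the set of zeroes of all the functions $L_\n$. In this part we prove that these zeroes are dense.

\section{Definitions and the main result}

A compact set $K\subset\R$ of positive capacity is \emph{regular} if $\overline\C\setminus K$ is regular for the Dirichlet problem. It is \emph{homogeneous} if $|K\cap(x-r,x+r)|\geq cr$ for all $x\in K$ and $0<r\leq1$, where $|\cdot|$ is the Lebesgue measure. Homogeneous sets are regular. They include all finite unions of intervals and many Cantor sets of positive measure.

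A measure $\mu$ belongs to the class $\mathbf{Reg}$ of Stahl and Totik \cite{ST} if the $n$-th roots of the $L^2(\mu)$-norms of its monic orthogonal polynomials tend to the capacity of $\supp\mu$. On a finite union of intervals it suffices that $\mu'>0$ almost everywhere, but $\mathbf{Reg}$ contains singular measures as well.

\begin{Thm}\label{thm:gaps}
Suppose that $\mu_k\in\mathbf{Reg}$ and $K_k$ is homogeneous. Suppose also that, for at least one $l\neq k$, we have $\mu_l\in\mathbf{Reg}$ and $K_l$ is regular. Then the eigenvalues of $\jo$ are dense in $\Delta_k\setminus K_k$, and $\Delta_k\subseteq\sigma_{\rm ess}(\jo)$.

In particular, if all the measures belong to $\mathbf{Reg}$ and have homogeneous supports, then
\[
\sigma_{\rm ess}(\jo)=\Delta_1\cup\cdots\cup\Delta_d,
\]
and the spectrum of $\jo$ is dense pure point in $\Delta\setminus\supp\mu^\star$.
\end{Thm}

No arithmetic condition on $K_k$ is needed. This differs from the case of one measure: for a periodic Jacobi matrix, the zeroes of the functions of the second kind occupy only finitely many points of a gap.

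The proof counts the sign changes of $L_\n(E)$ along a lattice line in two ways. If a neighborhood of $E$ contains no zeroes, almost periodicity forces their frequency to be the equilibrium mass of $K_k\cap(E,\infty)$. Potential theory gives a strictly larger value, because the zeroes of $P_{\n,l}$ drift away from $\Delta_k$ as $n_k$ grows.

We write $U^\nu(z)\ddd-\int\log|z-t|\,d\nu(t)$ and use three known results.

\smallskip\noindent\textbf{(F)} Let $\mu\in\mathbf{Reg}$ have regular support $K$. For every $\epsilon>0$, all polynomials satisfy $\max_K|p|\leq C_\epsilon e^{\epsilon\deg p}\int|p|\,d\mu$. The version with the $L^2$-norm is in \cite[Theorem~3.2.3]{ST}, and it implies this one since $\int|p|^2d\mu\leq\max_K|p|\int|p|\,d\mu$.

\smallskip\noindent\textbf{(G)} Let $\mu$ and $K$ be as in (F). Let $w_n$ be positive continuous functions with $-\frac1{2n}\log w_n\to\phi$ uniformly on $K$ along a sequence of indices, and let $q_n$ be the monic orthogonal polynomial of degree $n$ for $w_nd\mu$. Let $\nu$ be the unique probability measure on $K$ such that, for some constant $\ell$, one has $U^\nu+\phi\geq\ell$ on $K$ with equality on $\supp\nu$. Then the normalized zero counting measures of $q_n$ converge to $\nu$, and $\frac1{2n}\log\int q_n^2w_n\,d\mu\to-\ell$. This is \cite[Lemma~4.2]{FLLS}, a version of a theorem of Gonchar and Rakhmanov.

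\smallskip\noindent\textbf{(H)} Let $K$ be homogeneous. Let $\mathfrak T(K)$ be the set of two-sided Jacobi matrices with positive off-diagonal entries and spectrum $K$, all of whose diagonal Green's functions have purely imaginary boundary values almost everywhere on $K$. Give it the topology of entrywise convergence. By the theorem of Sodin and Yuditskii \cite{SY}, there is a homeomorphism of $\mathfrak T(K)$ onto a compact abelian group that turns the shift into a translation. Moreover, the density of states of each matrix in $\mathfrak T(K)$ is the equilibrium measure of $K$, see also \cite[Appendix~A]{BDLV}.
\smallskip

Until the appendix, we work under the hypotheses of Theorem~\ref{thm:gaps} and write $K=K_k$. Reflecting the real line if necessary, we assume that $l>k$. We fix open disks $D'\Subset D$ centered at the midpoint of $\Delta_k$ such that $\Delta_k\subset D'$ and $\overline D\subset\Omega_k$, and we put $D'_+\ddd D'\cap\C_+$.

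\section{Multiple orthogonal polynomials along a lattice line}

Let $\n=\n(n,m)$ be the multi-index with $n_k=n$, $n_l=m$, and all other entries equal to $1$. Suppressing $m$, we abbreviate $A_\n^{(k)},L_\n,M_\n,G_\n$ to $A_n,L_n,M_n,G_n$, and put
\[
a_n\ddd a_{\n,k},\qquad b_n\ddd b_{\n-\e_k,k},\qquad S_n\ddd S_{\n,k},\qquad F_n\ddd\widehat\rho_{\n,k}=L_{n+1}/L_n .
\]

\subsection{A three-term recurrence}

\begin{Lem}\label{lem:three}
For $n\geq2$, there are functions $\theta_n,r_n$, holomorphic in $D$ and real on $D\cap\R$, such that both $u_n=A_n$ and $u_n=L_n$ solve
\begin{equation}\label{three}
u_{n-1}+a_n\theta_nu_{n+1}=q_nu_n,\qquad q_n(z)\ddd z-b_n-r_n(z).
\end{equation}
Moreover, $S_{n-1}=a_n\theta_nS_n$, and $|\theta_n-1|+|r_n|\leq C\sum_{j\neq k}a_{\n,j}$ in $D$.
\end{Lem}
\begin{proof}
Let $j\neq k$. By Cramer's rule, $u_{\n+\e_j}=\phi_ju_{n+1}+\psi_ju_n$ for both $u=A$ and $u=L$, where $\phi_j=S_{\n,j}/S_n$ and $\psi_j=[\n+\e_k,\n+\e_j]/S_n$. These functions are holomorphic in $\Omega_k$ by Lemma~\ref{lem:S}. Substituting into \eqref{rec} gives \eqref{three} with
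\[
\theta_n=1+\sum_{j\neq k}a_{\n,j}\,\phi_j/a_n,\qquad r_n=\sum_{j\neq k}a_{\n,j}\,\psi_j .
\]
The relation for the Wronskian $S_n$ follows from \eqref{three}. By the maximum principle, it remains to bound on $\partial D$ the functions
\[
\phi_j/a_n=G_n\big(A_{\n+\e_j}/A_\n-\widehat\rho_{\n,j}\big)\qquad\text{and}\qquad\psi_j=\widehat\rho_{\n,j}-\phi_jF_n .
\]
Here $G_n$, $F_n$, and $\widehat\rho_{\n,j}$ are Markov functions of probability measures on $\Delta$, so they are uniformly bounded on $\partial D$. By (C), $A_{\n+\e_j}$ and $A_\n$ have equal degrees and interlacing zeroes in $\Delta_k$. The ratio of their leading coefficients is $\pm h_{\n-\e_k,k}/h_{\n-\e_k+\e_j,k}$, which is bounded by \eqref{wratio} and the minimal property of these numbers. So $A_{\n+\e_j}/A_\n$ is uniformly bounded on $\partial D$ as well.
\end{proof}

\begin{Lem}\label{lem:conc}
For every $\eta>0$ there is $T(\eta)$ such that, if $n\geq T(\eta)m$, then $a_{\n,j}\leq\eta$ for all $j\neq k$, and all zeroes of $P_{\n,l}$ lie in $[\beta_l-\eta,\beta_l]$.
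\end{Lem}
\begin{proof}
Fix $j\neq k$ and $\epsilon>0$. Let $\xi$ be the endpoint of $\Delta_j$ farther from $\Delta_k$, and let $w$ be $w_{\n,j}$ or $w_{\n-\e_j,j}$. We claim that, for large $n/m$ and all real polynomials $p$ with $\deg p<n_j$,
\begin{equation}\label{conc}
\int|x-\xi|\,p^2w\,d\mu_j\leq3\epsilon\int p^2w\,d\mu_j .
\end{equation}
On $\Delta_j$ the weight $w$ is a polynomial with $n$ zeroes in $\Delta_k$ and at most $m+d$ further zeroes, all in $\Delta\setminus\Delta_j$. So, for large $n/m$, the function $\log w$ increases towards $\xi$ on $\Delta_j$ with slope at least $cn$. Let $K'\ddd K_j\cap[\xi-\epsilon,\xi+\epsilon]$ and $w_0\ddd\min_{K'}w$. Then $w(x)\leq e^{-c\epsilon n}w_0$ when $x\in\Delta_j$ and $|x-\xi|\geq2\epsilon$. Therefore, \eqref{conc} follows from the bound
\[
w_0\max_{\Delta_j}p^2\leq C_\epsilon^m\,e^{c\epsilon n/2}\int p^2w\,d\mu_j .
\]
If $j\neq l$, this bound holds because $p$ is constant and $\mu_j(K')>0$. If $j=l$, then $K'$ has positive capacity, since $K_l$ is regular. The Bernstein--Walsh inequality gives $\max_{\Delta_l}p^2\leq C_\epsilon^m\max_{K'}p^2$, and we apply (F) to the polynomial $p^2w$, whose degree is at most $n+2m+d$. This proves \eqref{conc}.

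By minimality, \eqref{wratio}, and \eqref{conc},
\[
h_{\n,j}\leq\int(x-\xi)^2P_{\n-\e_j,j}^2\,w_{\n,j}\,d\mu_j\leq C\epsilon\,h_{\n-\e_j,j},
\]
that is, $a_{\n,j}\leq C\epsilon$. If $x_0$ is a zero of $P_{\n,l}$ and $p=P_{\n,l}/(x-x_0)$, then $\int(x-x_0)p^2w_{\n,l}\,d\mu_l=0$ by orthogonality. So $\beta_l-x_0\leq3\epsilon$ by \eqref{conc}.
\end{proof}

\subsection{Weak asymptotics}
Let $g(z,t)$ be the Green's function of the domain $\overline\C\setminus K$, and let $\varpi_t$ be its harmonic measure at $t$. Thus, $\varpi_\infty$ is the equilibrium measure of $K$. By Harnack's inequality in $t$, there is $T_0$ such that
\begin{equation}\label{harn}
\varpi_t\leq T_0\,\varpi_\infty\quad\text{and}\quad g(z,t)\leq T_0\,g(z,\infty)\qquad\text{for }t\in\Delta_l,\ z\in D' .
\end{equation}

\begin{Lem}\label{lem:asymp}
Let $T\geq T_0$ be an integer. Let $m\to\infty$ along a sequence on which the normalized zero counting measures of $P_{\n(Tm,m),l}$ converge to a measure $\lambda$. Put
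\[
\nu\ddd\Big(T+\frac12\Big)\varpi_\infty-\frac12\int\varpi_t\,d\lambda(t),\qquad\Gamma(z)\ddd(2T+1)\,g(z,\infty)-\int g(z,t)\,d\lambda(t).
\]
Then $\lambda$ has no atoms. If $n=Tm+O(1)$, then, locally uniformly in $\C\setminus\Delta$,
\[
m^{-1}\log|L_n|\to U^{\nu+\lambda}\qquad\text{and}\qquad m^{-1}\log|A_n/L_n|\to\Gamma .
\]
\end{Lem}
\begin{proof}
By interlacing, bounded changes of $n$ do not affect $\lambda$. So $m^{-1}\log w_{\n,k}\to-U^\lambda$ uniformly on $K$. By \eqref{harn}, $\nu$ is a positive measure of mass $T$ on $K$. The function $g(\cdot,\infty)+U^{\varpi_\infty}$ is constant, and $g(z,t)=-\log|z-t|-U^{\varpi_t}(z)+g(t,\infty)$. Hence, $\Gamma=\ell-2U^\nu-U^\lambda$ for a constant $\ell$.

Since $\Gamma=0$ on $K$, (G) shows that the zero counting measures of $P_{\n,k}$, divided by $m$, converge to $\nu$, and that $m^{-1}\log h_{\n,k}\to-\ell$. Now (G) applies to $\mu_l$ with $\phi=U^\nu/2$. It shows that $U^\lambda$ is finite on $\supp\lambda$, so $\lambda$ has no atoms.

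By \eqref{CD},
\[
\frac1{P_\n L_\n}=1-\sum_ja_{\n,j}\frac{P_{\n-\e_j}}{P_\n}\,\widehat\rho_{\n,j}=1+O(z^{-2})\quad\text{as }z\to\infty,
\]
uniformly in $\n$. This gives the first limit for large $|z|$. The functions $m^{-1}\log|L_n|$ are harmonic in $\C\setminus\Delta$ by Lemma~\ref{lem:L} and locally uniformly bounded above by (E). So the limit holds throughout $\C\setminus\Delta$ by Harnack's theorem.

Let $\nu'$ be a limit point of the zero counting measures of $A_n$ divided by $m$. Along the corresponding subsequence, (C) gives $m^{-1}\log|A_n|\to\ell-U^{\nu'}$ outside $\Delta_k$. The functions
\[
m^{-1}\log|a_nS_n|=m^{-1}\log|A_nL_n/G_n|
\]
are harmonic around $\overline D$ by Lemma~\ref{lem:S}. They are uniformly bounded below on $\partial D$, hence in $D$, and they converge in $D\setminus\R$ to $\ell-U^{\nu'}+U^{\nu+\lambda}$. So this limit agrees almost everywhere in $D$ with a harmonic function. Taking the Laplacian gives $\nu'=\nu$, and the second limit follows.
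\end{proof}

\section{Limiting sequences}

In this section $I\subset\Delta_k\setminus K$ is an open interval and $E\in I$. Put $\chi(t)\ddd\varpi_t\big((E,\infty)\big)$.

For $0\leq\delta\leq1/2$, let $\mathcal X_\delta$ be the set of all two-sided sequences $(a_n,b_n,\theta_n,r_n,F_n,M_n)_{n\in\Z}$ with the following properties.
\begin{itemize}
\item[(i)] We have $a_n\in[0,C_0]$ and $b_n\in[-C_0,C_0]$. The functions $\theta_n-1$ and $r_n$ are holomorphic in $D$, real on $D\cap\R$, and bounded by $\delta$.
\item[(ii)] The functions $F_n$, $M_n$, and $G_n\ddd(1/M_n-a_nF_n)^{-1}$ are Markov functions of probability measures on $\Delta\setminus I$, $\Delta_k$, and $K\cup(\Delta\setminus\Delta_k)$, respectively.
\item[(iii)] In $D\setminus\R$, with $q_n=z-b_n-r_n$, we have
\[
1/F_{n-1}+a_n\theta_nF_n=q_n=a_{n-1}M_{n-1}+\theta_n/M_n .
\]
\end{itemize}
We use locally uniform convergence for $\theta_n,r_n$, weak$^*$ convergence for measures, and the product topology for sequences. Then $\mathcal X_\delta$ is compact, metrizable, and shift-invariant.

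By (ii) and (iii), both $F_n$ and $1/F_n$ are holomorphic at $E$. Put $s_n\ddd1$ if $F_n(E)<0$ and $s_n\ddd0$ if $F_n(E)>0$. Each $s_n$ is a continuous function on $\mathcal X_\delta$.

Let $\mathcal Y_\delta\subseteq\mathcal X_\delta$ consist of the sequences that satisfy, for all $n$,
\[
a_n\geq|K|^2/(2\pi^2)\qquad\text{and}\qquad\re G_n(x+\ic0)=0\ \text{ for almost every }x\in K .
\]
The second condition says that $\arg G_n(x+\ic0)=-\pi/2$ on $K$. It is preserved under limits, because $\arg G_n$ is the Poisson integral of its bounded boundary values, which therefore converge weak$^*$ in $L^\infty(\R)$. So $\mathcal Y_\delta$ is compact.

\subsection{Frequency of sign changes}

\begin{Lem}\label{lem:rigid}
There are $p\in\N$ and $\delta_0\in(0,1/2]$ such that $s_1+\cdots+s_p=p\,\chi(\infty)$ on $\mathcal Y_{\delta_0}$.
\end{Lem}
\begin{proof}
The compact sets $\mathcal Y_\delta$ decrease to $\mathcal Y_0$ as $\delta\to0$, and $s_1+\cdots+s_p$ is locally constant. So it is enough to find $p$ for which the identity holds on $\mathcal Y_0$. We may assume $\mathcal Y_0\neq\varnothing$.

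To an element of $\mathcal Y_0$ assign the Jacobi matrix $J$ on $\Z$ with $J_{n,n}=b_n$ and $J_{n,n+1}=a_n^{1/2}$. For $\delta=0$, relations (iii) are the usual continued fraction recursions, and they determine the expansions of $F_n$ and $M_n$ at infinity. Thus, $F_n$ and $M_n$ are the Markov functions of the spectral measures of the restrictions of $J$ to $[n+1,\infty)$ and $(-\infty,n]$, and $G_n$ is the $n$-th diagonal entry of $(z-J)^{-1}$.

The condition on $M_n$ in (ii) gives $\sigma(J)\subseteq\Delta_k$, and the one on $G_n$ then gives $\sigma(J)\subseteq K$. Conversely, $\im G_0(x+\ic0)\neq0$ almost everywhere on the homogeneous set $K$, so $\sigma(J)=K$. We have obtained a continuous injection of $\mathcal Y_0$ into $\mathfrak T(K)$ that commutes with the shift.

By (H), the topology of $\mathcal Y_0$ therefore comes from a metric for which the shift is an isometry. Since $s_0$ is uniformly continuous, sufficiently close points of $\mathcal Y_0$ have the same sequence $(s_n)_{n\in\Z}$. By compactness, only finitely many such sequences occur. The shift permutes them, so they have a common period $p$.

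The formulas $\psi_0=1$, $\psi_{n+1}=a_n^{1/2}F_n(E)\psi_n$ define a real nowhere vanishing solution of $J\psi=E\psi$, and $s_1+\cdots+s_N$ counts its sign changes. By Sturm's oscillation theorem, this number differs by $O(1)$ from the number of eigenvalues greater than $E$ of the restriction of $J$ to $[1,N]$. By (H), the latter number is $N\chi(\infty)+o(N)$. Periodicity now gives the claim.
\end{proof}

\subsection{Stationary sequences}
The next two lemmas provide a version of Kotani theory \cite{Ko} for the recurrence \eqref{three}, whose coefficients depend on $z$. The contraction argument in the second one follows an idea of Breimesser and Pearson \cite{BP}, see also Remling \cite{Re}.

\begin{Lem}\label{lem:mono}
There are $\delta_1\in(0,1/2]$ and $c>0$ with the following property. Suppose that (i) holds with $\delta\leq\delta_1$ and that all $a_n>0$. Let $z=x+\ic y\in D'_+$, let $u$ solve \eqref{three}, and let non-zero numbers $S_n$ satisfy $S_{n-1}=a_n\theta_nS_n$. Put
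\[
\mathcal I_n\ddd\im(u_{n+1}\overline{u_n})/|S_n|,\qquad t_n\ddd|u_n|^2/|S_{n-1}| .
\]
Then $\mathcal I_{n+1}-\mathcal I_{n-1}\geq\frac y2(t_n+t_{n+1})\geq cy\,|\mathcal I_{n-1}|$.
\end{Lem}
\begin{proof}
Let $v_n\ddd|u_{n+1}u_n|/|S_n|$, so that $|\mathcal I_n|\leq v_n$. We have $v_n^2=a_n|\theta_n|t_nt_{n+1}$, and \eqref{three} gives $|v_n-v_{n-1}|\leq|q_n|t_n$. Hence, each of $v_{n-1},v_n,v_{n+1}$ is at most $C(t_n+t_{n+1})$. This proves the second inequality.

Multiply \eqref{three} by $\overline{u_n}/|S_{n-1}|$ and take imaginary parts to get
\[
\mathcal I_n-\mathcal I_{n-1}=t_n\im q_n-\im\Big(\Big(\frac{\theta_n}{|\theta_n|}-1\Big)\frac{u_{n+1}\overline{u_n}}{|S_n|}\Big).
\]
The functions $\theta_n,r_n$ are real on $D\cap\R$, so Cauchy's estimates bound their imaginary parts by $C\delta y$ in $D'_+$. Thus, $\mathcal I_n-\mathcal I_{n-1}\geq yt_n-C\delta y(t_n+v_n)$. Adding these bounds for $n$ and $n+1$ gives the first inequality when $\delta$ is small.
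\end{proof}

\begin{Lem}\label{lem:kot}
Let $\delta\leq\delta_1$, and let $\mathbb P$ be a shift-invariant probability measure on $\mathcal X_\delta$ with expectation $\mathbb E$. If
\begin{equation}\label{lyap}
\mathbb E\,\frac y{y+2a_0|\im M_0(z)|}\leq C\,g(z,\infty),\qquad z=x+\ic y\in D'_+,
\end{equation}
then $\mathbb P(\mathcal Y_\delta)=1$.
\end{Lem}
\begin{proof}
The function $g(x+\ic y,\infty)$ vanishes on $K$, and its derivative in $y$ is a multiple of the Poisson integral of $\varpi_\infty$. So it is $O(y)$ as $y\to0^+$ for almost every $x\in K$. Divide \eqref{lyap} by $y$ and apply Fatou's lemma and Fubini's theorem. We find that, almost surely, all $a_n$ are positive and the boundary values of $H_n\ddd1/(a_nM_n)$ lie in $\C_+$ almost everywhere on $K$.

The boundary values of $(H_0,F_0)$ on $K$ form a random element of a separable metric space, namely the pairs of measurable functions with convergence in measure. Apply Poincar\'e's recurrence theorem to the square of the shift. Almost surely, there is an infinite set $\Lambda$ of positive even integers along which $H_n\to H_0$ and $F_n\to F_0$ almost everywhere on $K$. Fix a sequence in $\mathcal X_\delta$ with all these properties.

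We claim that $F_0=\overline{H_0}$ almost everywhere on $K$. Suppose that this fails on a set $\Sigma\subseteq K$ of positive measure. Let $\Theta_n(z)$ be the M\"obius map that sends $u_1/u_0$ to $u_{n+1}/u_n$ for solutions of \eqref{three}. By (iii), it sends $H_0$ to $H_n$ and $F_0$ to $F_n$. For real $z$ it has real coefficients, so it also sends $\overline{H_0}$ to $\overline{H_n}$. For almost every $x\in\Sigma$, the three points $H_0(x),\overline{H_0(x)},F_0(x)$ are distinct, since $\im F_0(x)\leq0<\im H_0(x)$. Their images converge to these same points, so $\Theta_n(x)$ tends to the identity along $\Lambda$.

Given $\zeta\in\C_+$, take the solution with $u_0=1$, $u_1=\zeta$, and put $S_0=1$. Denote the quantity from Lemma~\ref{lem:mono} by $\mathcal I_n(\zeta)$. For even $n\geq0$ and $z\in D'_+$, that lemma gives
\[
\mathcal I_n(\zeta)\geq(1+cy)^{n/2}\im\zeta .
\]
In particular, $\Theta_n(z)\zeta\in\C_+$. So the functions $(\Theta_n(z)\zeta-\zeta)/(\Theta_n(z)\zeta-\overline\zeta)$ are holomorphic and bounded by $1$ in $D'_+$, and they are continuous up to $D'\cap\R$. By Egorov's theorem, they tend to zero along $\Lambda$ uniformly on a subset of $\Sigma$ of positive measure. By the two-constants theorem, $\Theta_n(z)\zeta\to\zeta$ along $\Lambda$ for every $z\in D'_+$.

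On the other hand, the Wronskian of the solutions corresponding to distinct $\zeta,\zeta'\in\C_+$ is $(\zeta-\zeta')S_n$. Therefore, along even $n$,
\[
\frac{|\Theta_n(z)\zeta-\Theta_n(z)\zeta'|^2}{\im(\Theta_n(z)\zeta)\,\im(\Theta_n(z)\zeta')}=\frac{|\zeta-\zeta'|^2}{\mathcal I_n(\zeta)\,\mathcal I_n(\zeta')}\to0 .
\]
This contradiction proves the claim.

By stationarity, almost surely $F_n=\overline{H_n}$ almost everywhere on $K$ for all $n$. Then $1/G_n=a_n(H_n-F_n)=-2\ic a_n\im F_n$ is purely imaginary on $K$. Since $G_n$ and $F_n$ come from probability measures, $\int_K|G_n|\,dx\leq\pi$ and $\int_K|G_n|^{-1}dx\leq2\pi a_n$. The Cauchy--Schwarz inequality gives $|K|^2\leq2\pi^2a_n$.
\end{proof}

\section{Proof of the main result}

We pass to a stationary sequence by averaging over shifts, as Kr\"uger \cite{Kr} did for ordinary Jacobi matrices.

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
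By Theorem~\ref{thm:type}(1,4), it suffices to show that every open interval $I\subset\Delta_k\setminus K$ contains a zero of some $L_\n$, $\n\in\N^d$. Suppose that $I$ contains none. Fix $E\in I$ and put $\delta\ddd\min\{\delta_0,\delta_1\}$.

\smallskip\noindent\emph{Step 1: $\chi$ is strictly decreasing on $\Delta_l$.}
Let $K_+$ and $K_-$ be the parts of $K$ to the right and to the left of $E$. Extend $\chi$ by $1$ on $K_+$ and by $0$ on $K_-$. The extension is continuous on $\overline\C$, superharmonic outside $K_-$, and subharmonic outside $K_+$. So $\chi=\chi(\infty)+U^{\tau_+}-U^{\tau_-}$, where $\tau_\pm$ are positive measures on $K_\pm$ of equal non-zero mass. Hence, $\chi'(t)=\widehat\tau_-(t)-\widehat\tau_+(t)<0$ for $t>\beta_k$.

\smallskip\noindent\emph{Step 2: choice of the segments.}
By Lemmas~\ref{lem:three} and~\ref{lem:conc}, there is an integer $T_1\geq T_0+3$ such that the coefficients of \eqref{three} satisfy (i) whenever $n\geq T_1m-1$. Choose a sequence of $m$ as in Lemma~\ref{lem:asymp} for $T=T_1$, and denote the limiting objects by $\lambda_1,\nu_1,\Gamma_1$. Since $\lambda_1$ has no atoms, Step~1 gives $\int\chi\,d\lambda_1>\chi(\beta_l-\eta)$ for some small $\eta>0$.

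Take an integer $T_2>\max\{T_1,T(\eta)\}$, and pass to a subsequence on which Lemma~\ref{lem:asymp} applies with $T=T_2$. Denote the limiting objects by $\lambda_2,\nu_2,\Gamma_2$. By Lemma~\ref{lem:conc}, $\lambda_2$ is supported in $[\beta_l-\eta,\beta_l]$. Therefore,
\begin{equation}\label{drift}
\int\chi\,d\lambda_1>\int\chi\,d\lambda_2 .
\end{equation}

\smallskip\noindent\emph{Step 3: the stationary measure.}
For each $m$, consider the tuples $(a_n,b_n,\theta_n,r_n,F_n,M_n)$, $T_1m\leq n<T_2m$, that come from our MOPs. They satisfy (i). They satisfy (ii) by Lemma~\ref{lem:S} and because $L_n\neq0$ on $I$. Consecutive tuples satisfy (iii) by \eqref{three}.

Extend this string periodically, and let $\mathbb P_m$ be the uniform distribution on its shifts. These are shift-invariant measures on the compact space of sequences satisfying (i) and (ii). Let $\mathbb P$ be a weak$^*$ limit point. For a fixed index, (iii) is a closed condition that fails with $\mathbb P_m$-probability at most $1/m$. So $\mathbb P$ is a shift-invariant probability measure on $\mathcal X_\delta$.

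\smallskip\noindent\emph{Step 4: the first count.}
Fix $z\in D'_+$ and apply Lemma~\ref{lem:mono} to $u_n=A_n$ and $S_n=S_{\n,k}$. Here $\mathcal I_{n-1}=t_na_{n-1}|\im M_{n-1}|>0$. Since $\log(1+v)\geq v/(1+v)$, we get
\[
\log\frac{\mathcal I_{n+1}}{\mathcal I_{n-1}}\geq\frac y{y+2a_{n-1}|\im M_{n-1}|} .
\]
By \eqref{MG}, we also have $\mathcal I_n=|A_n/L_n|\,|G_n|\im(1/M_n)$, and the last two factors stay between positive constants that depend only on $z$. So $m^{-1}\log\mathcal I_n\to\Gamma_i(z)$ for $n=T_im+O(1)$, by Lemma~\ref{lem:asymp}. Sum the last display over $T_1m<n\leq T_2m$, divide by $m$, and use \eqref{harn}. In the limit,
\[
(T_2-T_1)\,\mathbb E\,\frac y{y+2a_0|\im M_0(z)|}\leq2\big(\Gamma_2(z)-\Gamma_1(z)\big)\leq C\,g(z,\infty).
\]
By Lemma~\ref{lem:kot}, $\mathbb P$ is carried by $\mathcal Y_\delta$. Lemma~\ref{lem:rigid} and stationarity now give
\begin{equation}\label{count}
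\mathbb E\,s_0=\chi(\infty).
\end{equation}

\smallskip\noindent\emph{Step 5: the second count.}
The product of $F_n$ over $T_1m\leq n<T_2m$ equals $L_{T_2m}/L_{T_1m}$. So Lemma~\ref{lem:asymp} yields $\mathbb E\log|F_0|=U^\sigma$ in $\C_+$, where
\[
\sigma\ddd(\nu_2+\lambda_2-\nu_1-\lambda_1)/(T_2-T_1)
\]
is a signed measure of total mass $1$ on $K\cup\Delta_l$. Passing to harmonic conjugates and comparing the limits as $z\to\ic\infty$, we get
\[
\mathbb E\arg F_0(z)=-\int\arg(z-t)\,d\sigma(t),\qquad z\in\C_+,
\]
where $\arg F_0\in(-\pi,0)$ and $\arg(z-t)\in(0,\pi)$. As $z\to E$, we have $\arg F_0(z)\to-\pi s_0$. By bounded convergence and \eqref{drift},
\[
\mathbb E\,s_0=\sigma\big((E,\infty)\big)=\chi(\infty)+\frac1{2(T_2-T_1)}\Big(\int\chi\,d\lambda_1-\int\chi\,d\lambda_2\Big)>\chi(\infty).
\]
This contradicts \eqref{count} and completes the proof.
\end{proof}

\section{Appendix to Part~\ref{part2}}

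We do not know how far the hypotheses of Theorem~\ref{thm:gaps} can be weakened. The following example shows that they cannot be dropped altogether.

\begin{Prop}
There is an Angelesco system with $d=2$ for which $\Delta_1\not\subseteq\sigma(\jo)$.
\end{Prop}
\begin{proof}
Let $\eta=2^{-p}$, where $p$ is a large integer. For $n\geq1$ put
\[
x_n\ddd-1-\eta2^{-n},\qquad y_n\ddd1+\eta2^{-n},\qquad c_n\ddd\eta^{4n^4}\prod_{i<n}(1-x_n/x_i)^{-2}.
\]
Let $\mu_1\ddd\delta_0+\sum_nc_n\delta_{x_n}$ and $\mu_2\ddd\sum_n2^{-n}\delta_{y_n}$, where $\delta_x$ is the unit mass at $x$. Let $I\subset(-1,0)$ be the interval on which $\log_2((1+E)/|E|)\in(1/4,3/4)$. The zeroes of $L_*$ are isolated in $I$. So, by Theorem~\ref{thm:type}(4), it is enough to show that $L_{(n,m)}(E)\neq0$ for all $E\in I$ and $n,m\geq1$.

We use (E) and condition on the $m$ random points in $\Delta_2$. They are distinct terms of the sequence $\{y_j\}$. Let $w(x)$ be the product of $y-x$ over them. For a finite set $\Lambda\subset\N$, let $\mathsf V(\Lambda)$ be the squared Vandermonde determinant of $\{x_i\}_{i\in\Lambda}$. The conditional mean is a positive multiple of $(-1)^m(Z_0-Z_1)$, where
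\[
Z_0\ddd\sum_{\#\Lambda=n}\mathsf V(\Lambda)\prod_{i\in\Lambda}\frac{c_iw(x_i)}{E-x_i},\qquad Z_1\ddd\frac{w(0)}{|E|}\sum_{\#\Lambda=n-1}\mathsf V(\Lambda)\prod_{i\in\Lambda}\frac{c_iw(x_i)x_i^2}{E-x_i} .
\]
We show that the sign of $Z_0-Z_1$ depends only on $n$ and $m$. All constants implied in $O(\cdot)$ below are absolute.

Since $\eta^{4n^4}\leq c_n\leq\eta^{4n^4-4n^2}$, we have $c_{n+1}\leq\eta^{16n^3}c_n$. So the sum of $\prod_{i\in\Lambda}c_i$ over the $n$-element sets $\Lambda\neq\{1,\ldots,n\}$ is $O(\eta^{16n^3})\,c_1\cdots c_n$. Further, $\mathsf V(\Lambda)\leq1$ and $\mathsf V(\{1,\ldots,n\})\geq\eta^{n^3}$. The numbers $w(x_i)$ and $x_i^2$ decrease with $i$, and $\prod_{i\in\Lambda}(E-x_i)=(1+E)^{\#\Lambda}(1+O(\eta))$. Hence, up to a factor $1+O(\eta)$, each of the two sums equals its term in which $\Lambda$ is an initial segment of $\N$. By the choice of $c_n$,
\[
\frac{Z_1}{Z_0}=(1+O(\eta))\,\frac{1+E}{|E|}\,\frac{w(0)}{w(x_n)}\,2^{4pn^4}.
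\]
Put $j\ddd4pn^4-m\in\Z$. We have $\log_2(w(0)/w(x_n))=-m+O(\eta+m\eta2^{-n})$ and $m2^{-n}\leq|j|+O(p)$. Therefore,
\[
\log_2\frac{Z_1}{Z_0}=\log_2\frac{1+E}{|E|}+j+O\big(\eta|j|+p\eta\big).
\]
For large $p$, this is positive when $j\geq0$ and negative when $j\leq-1$, whatever the points in $\Delta_2$ are. So $L_{(n,m)}(E)\neq0$.
\end{proof}

\end{document}
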